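\documentclass[letterpaper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\LL}{\mathfrak L}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{The Order of the Kontsevich Expansion of Renormalization\\
and the Poles of Normal Coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textsc{Abstract:} In normal coordinates the forest formula is a
Kontsevich product, given by a sum of prime L-graphs. We find the order at which
this sum stops on a decorated rooted tree with $n$ vertices. It is exactly $n-m$
if the tree is a chain of $m\ge2$ identical subtrees, it exceeds
$n-7\lceil\sqrt n\rceil$ for every other tree, and it is at least $n-2$ for
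almost all trees. For decorations of equal loop number the same dichotomy holds
for the pole order of the normal coordinates. This answers a question of
Rosenbaum and Vergara.

\medskip
\noindent PACS: 02.40.Gh, 11.10.Gh, 03.70.+k

\noindent Keywords: Renormalization, Star products, Rooted trees.

\section{Introduction}

Deformation quantization and perturbative renormalization both give their answers
as sums over graphs, and in both subjects one wants to know which terms survive.
For a linear Poisson structure, Kathotia \cite{Kat} identified the wheel-free part
of the formula of Kontsevich \cite{Kon} with the Baker-Campbell-Hausdorff (BCH)
series; see also \cite{AT}. Rosenbaum and Vergara \cite{RV} applied this to the
Hopf algebra of Connes and Kreimer \cite{CK1}, in the normal coordinates $\psi^T$
of \cite{CQRV}. They showed that the forest formula, or equivalently the Birkhoff
decomposition, is a Kontsevich product whose operator is the exponential of a sum
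of prime L-graphs.

That result is qualitative. On a tree with $n$ vertices the grading removes the
graphs with $n$ or more wedges, but it does not say which of the remaining orders
are present. For a ladder with a single decoration none is: the normal coordinate
is primitive and has at most a simple pole \cite{CQRV}. The conclusions of
\cite{RV} put forward the expectation that a simplified pole structure persists
for branched trees with several decorations.

Several related facts are known. The link between normal coordinates and the lower
central series, called $k$-primitiveness, is due to \cite{CQRV}. The number of
independent $k$-primitive elements is known \cite{BK}, and in a basis adapted to
that series large values of $k$ are exponentially rare \cite{Chr}. The elements of
such a basis are linear combinations of the $\psi^T$, so this gives no information
on a given tree. The description of the multiple poles of a logarithm by nested
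commutators is familiar from the theory of webs \cite{GSW}. For decorated ladders,
the theorem of Duchamp and Thibon on the support of the free Lie algebra \cite{DT}
decides whether the tree occurs in a bracket of maximal length. We know of no
earlier determination of these orders for general trees.

We shall determine them for all decorated rooted trees, exactly or with an error
$O(\sqrt n)$. The ladders turn out to belong to a larger family, the chains of
identical subtrees, for which a whole range of orders of the Kontsevich expansion
cancels. The expectation of \cite{RV} is correct for this family. Our main result
is the converse: no other tree admits a cancellation of $7\lceil\sqrt n\rceil$
orders. The precise statements are Theorems \ref{t1} and \ref{t2} in the next
section.

\section{The Hopf Algebra of Renormalization, Normal Coordinates and the
Kontsevich Product}

We first fix notation and recall the results that we use. Trees are rooted and
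non-planar. Their vertices are decorated by primitive diagrams $a$, of loop number
$\lambda_a\ge1$. We write $|T|$ for the number of vertices, $T_v$ for the branch
formed by $v$ and its descendants, and $k_v=|T_v|$. Cutting an edge $e$ splits $T$
into a branch $T'_e$ and a trunk $T''_e$ containing the root.

Let $\LL$ be the Lie algebra of infinitesimal characters of the Hopf algebra of
rooted trees. It is the dual of the complex span of the trees, and its elements
are the possibly infinite combinations of the dual vectors $Z_T$. Its bracket
\cite{CK1} can be written as
\begin{equation}\label{D}
\ip{[x,y]}{T}=\ip{y}{D_xT},\qquad
D_xT=\sum_e\big(\ip{x}{T'_e}\,T''_e-\ip{x}{T''_e}\,T'_e\big).
\end{equation}
Products, exponentials and logarithms of characters refer to the convolution
$\ast$.

A regularized character $\phi$, with values in Laurent series in $z$, has normal
coordinates $\psi^T=\ip{\log\phi}{T}$. Let $\phi_+=\phi_-\ast\phi$ be its Birkhoff
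decomposition, and put $V=\log\phi_-$ and $W=\log\phi$. The result of \cite{RV} is
that $e^V\star e^W=e^{\log\phi_+}$ for the Kontsevich product $\star$ on
$\LL^\ast$. In components, the renormalized normal coordinates are
\begin{equation}\label{forest}
(\psi^T)_R=\sum_{k\ge0}\ip{H^{(k+1)}(V,W)}{T}.
\end{equation}
Here $H^{(1)}=V+W$. For $k\ge1$, $H^{(k+1)}=\sum_\Gamma w_\Gamma\,\Gamma(V,W)$ is
the weighted sum of the prime L-graphs with $k$ wedges, and it equals the part of
degree $k+1$ of $\log(e^V\ast e^W)$ (\cite{Kat}, \cite[Theorem 1]{AT}).

Let $Y$ be the grading by total loop number. For $b\in\LL$ let $U(b)$ be the
character defined by $YU=U\ast b$. The map $b\mapsto U(b)$ is a bijection from
$\LL$ onto the group of characters \cite{CK2,EGP}. Connes and Kreimer \cite{CK2}
showed that counterterms which do not depend on the unit of mass have the form
\begin{equation}\label{local}
\phi_-^{-1}=U(\beta/z),\qquad\beta\in\LL .
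\end{equation}
We call $\phi$ \emph{local} if (\ref{local}) holds. Both $\beta$ and the regular
character $\phi_+$ are arbitrary.

The function $\Psi_T(b)=\ip{\log U(b)}{T}$ is a polynomial in the coordinates
$\ip{b}{S}$. For a local character $\phi^{-1}\ast Y\phi=b(z)/z$, where
\[
b(z)=\phi_+^{-1}\ast\beta\ast\phi_++z\,\phi_+^{-1}\ast Y\phi_+
\]
is regular at $z=0$. Hence
\begin{equation}\label{poles}
\psi^T=\Psi_T\big(b(z)/z\big),\qquad\ip{V}{T}=-\Psi_T(\beta/z).
\end{equation}

We attach three numbers to a tree:
\begin{itemize}
\item The \emph{Kontsevich order} $\kappa(T)$ is the largest $k$ for which the
$k$-wedge term of (\ref{forest}) is non-zero for some local character.
\item The \emph{pole order} is $p(T)=\deg\Psi_T$. By (\ref{poles}), it bounds the
order of the pole of $\psi^T$ and of its counterterm. For any fixed $\phi_+$ the
bound is attained for all $\beta$ outside an algebraic hypersurface, because
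$b(0)$ is an invertible linear function of $\beta$.
\item The \emph{degree of primitiveness} $d(T)$ is the largest $k$ for which $T$
pairs non-trivially with a bracket of $k$ elements of $\LL$, as in \cite{CQRV}.
\end{itemize}

Given trees $G_1,\dots,G_m$, let $\ch(G_1,\dots,G_m)$ be the tree obtained by
making the root of $G_{i+1}$ a child of the root of $G_i$, for each $i<m$. The
path through these roots is the \emph{spine}. A \emph{uniform chain} is a tree
\[
G^{[m]}=\ch(G,\dots,G),\qquad m\ge2,
\]
where $G$ is any decorated tree. The cases $|G|=1$ and $|G|=2$ are the ladders
with one decoration and the combs. A property holds for \emph{almost all shapes}
if the proportion of undecorated trees with $n$ vertices which have it tends to
$1$.

\begin{theorem}\label{t1}
Let $T$ be a decorated tree with $n$ vertices, with arbitrary loop numbers.
\begin{itemize}
\item[(a)] If $T=G^{[m]}$ is a uniform chain, then $\kappa(T)=n-m$ and
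$p(T)\le d(T)=n-m+1$.
\item[(b)] For every other tree, $n-7\lceil\sqrt n\rceil<\kappa(T)<d(T)\le n$.
\item[(c)] For almost all shapes, $\kappa(T)\ge n-2$ for every choice of
decorations.
\end{itemize}
\end{theorem}

\begin{theorem}\label{t2}
Suppose in addition that the decorations of $T$ have equal loop numbers.
\begin{itemize}
\item[(a)] If $T=G^{[m]}$ with $m\ge3$, then $p(T)=n-m+1$. If $m=2$ and $n\ge4$,
then $p(T)=n-2$.
\item[(b)] If $T$ is not a uniform chain, then $p(T)\ge n-7\lceil\sqrt n\rceil+2$.
\item[(c)] For $n\ge3$ one always has $p(T)\le n-1$ if $n$ is odd, and
$p(T)\le n-2$ if $n$ is even. For almost all shapes equality holds for every
choice of decorations.
\end{itemize}
\end{theorem}

The hypothesis of Theorem \ref{t2} amounts to grading by the number of vertices,
as is done in \cite{CQRV,RV}. For comparison, the value $\phi(T)$ of the tree
itself has generically a pole of order $n$.

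\section{Wedges, Poles and the Adjoint Action}

In this section we reduce both theorems to the study of a single operator. A graph
with $k$ wedges is a bracket of $k+1$ elements. By Magnus' theorem \cite{Mag}, the
part of $\log U(b)$ of degree $k$ in $b$ is a combination of brackets of $k$
homogeneous components of $b$. Therefore
\begin{equation}\label{upper}
\kappa(T)\le d(T)-1,\qquad p(T)\le d(T)\le n .
\end{equation}

For the lower bounds let $X=\sum_aZ_{\bullet_a}$ be the sum of the one-vertex
generators, and let $D=D_X$. By (\ref{D}), $D$ deletes one vertex of degree one.
The sign is $+$ if that vertex is a leaf and $-$ if it is the root. Define
\[
\mu(T)=n-\max\{j:\ D^jT\ne0\}.
\]
Thus $D^jT\neq0$ exactly for $j\le n-\mu(T)$.

\begin{lemma}\label{l1}
For arbitrary loop numbers, $\kappa(T)\ge n-\mu(T)$.
\end{lemma}

\begin{proof}
Any pair $V_0,W_0\in\LL$ is the value at $z=1$ of the pair $V,W$ of a local
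character. It suffices to take $U(\beta)=e^{-V_0}$ and
$\phi_+=e^{V_0}\ast e^{W_0}$. Now
\[
\log\big(e^{X+sZ_S}\ast e^{-X}\big)
=s\sum_{j\ge0}\frac{\ad_X^jZ_S}{(j+1)!}+O(s^2).
\]
So the coefficient of $s$ in $\ip{H^{(j+1)}(X+sZ_S,-X)}{T}$ is
$\ip{Z_S}{D^jT}/(j+1)!$. For $j=n-\mu(T)$ this is non-zero for some tree $S$.
\end{proof}

\begin{lemma}\label{l2}
Suppose that the loop numbers are equal and that $n\ge3$.
\begin{itemize}
\item[(i)] If $\max(\mu(T),3)\le r\le n$, then $p(T)\ge n-r+1$.
\item[(ii)] $p(T)\le n-1$, and $p(T)\le n-2$ if $n$ is even.
\item[(iii)] If $n$ is odd and $\mu(T)\le2$, then $p(T)=n-1$.
\end{itemize}
\end{lemma}

\begin{proof}
After rescaling $b$ we may assume that $Y$ counts vertices. Let $x$ be any
combination of one-vertex generators and let $|S|=r$. Then $U(x+sZ_S)$ is the
value at $t=1$ of the solution of $U'=U\ast(x+st^{r-1}Z_S)$ with $U(0)=1$. Hence
\[
U(x+sZ_S)=\Big(1+s\int_0^1t^{r-1}e^{t\ad_x}Z_S\,dt\Big)\ast e^{x}+O(s^2).
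\]
We have $\log(e^{sA}\ast e^x)=x+s\,\frac{\ad_x}{e^{\ad_x}-1}A+O(s^2)$. The
generating function of the Bernoulli polynomials $B_j(t)$ then gives, with
$j=n-r$,
\begin{equation}\label{bern}
\partial_s\Psi_T(x+sZ_S)\big|_{s=0}=\frac{I(r,j)}{j!}\,\ip{Z_S}{D_x^jT},\qquad
I(r,j)=\int_0^1t^{r-1}B_j(t)\,dt .
\end{equation}

Clearly $I(r,0)\ne0$. For odd $j$, $B_j(1-t)=-B_j(t)$ and $B_j$ has no zero in
$(0,\frac12)$. Thus
\[
I(r,j)=\int_0^{1/2}\big(t^{r-1}-(1-t)^{r-1}\big)B_j(t)\,dt
\]
vanishes for $r=1$ and is non-zero for $r\ge2$. For even $j\ge2$, integration by
parts gives $I(r,j)=-\frac{r-1}{j+1}I(r-1,j+1)$. This vanishes for $r=2$ and is
non-zero for $r\ge3$.

The right side of (\ref{bern}) is homogeneous of degree $j$ in $x$. If it is
non-zero at $x=X$, then $\deg\Psi_T\ge j+1$. This proves (i) and the lower bound
in (iii).

The trees appearing in a monomial of $\Psi_T$ have $n$ vertices in total. The
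monomials of degree $n$ therefore add up to $\Psi_T(x)=\ip{x}{T}=0$. Those of
degree $n-1$ are given by (\ref{bern}) with $r=2$ and $j=n-2$, and they vanish for
even $n$. This proves (ii) and completes (iii).
\end{proof}

It remains to understand $\mu(T)$. By a \emph{subtree} we mean a non-empty
connected set $E$ of vertices of $T$, rooted at its vertex closest to the root of
$T$. The distance from that vertex to the root of $T$ is the depth of $E$. For
$u\notin E$, let $h_E(u)$ be the number of vertices whose path to $E$ contains
$u$, including $u$ itself. Put
\[
\omega(E)=(-1)^{\mathrm{depth}\,E}\prod_{u\notin E}\frac1{h_E(u)} .
\]
Suppose that $j$ vertices lie outside $E$. By the hook length formula for forests
\cite{Knu}, they can be deleted in $j!\,|\omega(E)|$ orders. The vertices deleted
as roots are exactly the proper ancestors of the root of $E$. Hence
\begin{equation}\label{hook}
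D^jT=j!\sum_{|E|=n-j}\omega(E)\,E .
\end{equation}
(Signed counts of this kind also appear in the configuration pairing of
\cite{Wal}.)

An \emph{embedding} $\iota$ of a tree $S$ in $T$ is an injection which preserves
decorations and sends the children of each $s$ to children of $\iota(s)$. Let
$a_s(\iota)=\sum_uk_u$, where $u$ runs over the children of $\iota(s)$ outside the
image $\iota S$. The branch at the image of the root has size
$k(\iota)=|S|+\sum_sa_s(\iota)$.

\begin{lemma}\label{l3}
If $f$ is a polynomial in the $a_s$ and $|S|+\deg f<\mu(T)$, then
\[
\sum_\iota\omega(\iota S)\,f\big(a(\iota)\big)=0 .
\]
\end{lemma}

\begin{proof}
We use induction on $\deg f$, for all $S$ at once. For constant $f$ the sum is a
multiple of the coefficient of $S$ in $D^{n-|S|}T=0$, by (\ref{hook}).

Let $f=a_sg$. If $u$ is a child of $\iota(s)$ outside the image, then
$\omega(\iota S\cup\{u\})=k_u\,\omega(\iota S)$. So the sum equals
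$\sum_{(\iota,u)}\omega(\iota S\cup\{u\})\,g(a(\iota))$. The pairs $(\iota,u)$ are
the embeddings of the trees obtained from $S$ by adding a child of $s$, with any
decoration. The old variables $a$ are affine functions of the new ones, so the
induction hypothesis applies.
\end{proof}

We shall often use $\binom aK$ as a factor of $f$. It is a polynomial of degree
$K$ in $a$, which vanishes for the integers $0\le a<K$ and is positive for
$a\ge K$.

\section{Uniform Chains}\label{chains}

Extend $\ch$ linearly to $m$-fold tensors of trees, with $m\ge2$. Let
$\partial_xG=\sum_e\ip{x}{G'_e}\,G''_e$, and let $\partial_x$ act on tensors as a
derivation. It preserves symmetric tensors.

We compute $D_x\ch(\mathbf t)$ for a symmetric tensor $\mathbf t$. On
$\ch(G_1,\dots,G_m)$, the $i$-th edge of the spine contributes
\[
\ip{x}{\ch(G_{i+1},\dots,G_m)}\ch(G_1,\dots,G_i)
-\ip{x}{\ch(G_1,\dots,G_i)}\ch(G_{i+1},\dots,G_m).
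\]
By the symmetry of $\mathbf t$, the first term for $i$ cancels the second term for
$m-i$. Only the other edges are left, and they give
\begin{equation}\label{sym}
D_x\ch(\mathbf t)=\ch(\partial_x\mathbf t)
+(\text{a combination of branches lying off the spine}).
\end{equation}

For $k\ge0$ let $\mathcal F_k$ be spanned by the trees with at most $k+1$
vertices, together with the $\ch(\mathbf t)$ for which $\mathbf t$ is symmetric
and each term has at most $k$ vertices off the spine. Let $\mathcal F_{-1}=0$. By
(\ref{sym}), $D_x\mathcal F_k\subset\mathcal F_{k-1}$ for every $x$. Since
$T=G^{[m]}$ lies in $\mathcal F_{n-m}$, any product of $n-m+1$ operators $D_x$
annihilates it. Thus $d(T)\le n-m+1$.

For $x=X$ the last term of (\ref{sym}) is absent. Indeed, its coefficients are the
values of $X$ on trunks which contain the whole spine, and $m\ge2$. Hence
$D^{n-m}T=\ch(\partial_X^{\,n-m}G^{\otimes m})$. This is a positive multiple of a
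ladder with $m$ vertices, so $\mu(T)\le m$. Lemma \ref{l1} and (\ref{upper}) now
give
\begin{equation}\label{exact}
\mu(G^{[m]})=m,\qquad\kappa(G^{[m]})=n-m,\qquad d(G^{[m]})=n-m+1 .
\end{equation}
This proves Theorem \ref{t1}(a). Theorem \ref{t2}(a) follows from Lemma
\ref{l2}(i) and (\ref{upper}) when $m\ge3$. When $m=2$ the number $n$ is even, and
it follows from Lemma \ref{l2}(i),(ii) with $r=3$.

\section{Rigidity of the Cancellations}

We now prove the converse. Put $K=\lceil\sqrt n\rceil$, so that $n/K\le K$.

\begin{proposition}\label{rigid}
If $\mu(T)\ge7K$, then $T$ is a uniform chain.
\end{proposition}

Every other tree then has $\mu(T)\le7K-1$. Theorem \ref{t1}(b) follows from Lemma
\ref{l1}, and Theorem \ref{t2}(b) from Lemma \ref{l2}(i) with $r=7K-1$ (it is
trivial if $r>n$).

Throughout the proof we assume $\mu=\mu(T)\ge7K$. The idea is that, by Lemma
\ref{l3}, a small pattern which occurs in $T$ must occur many times. Otherwise a
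polynomial of low degree would single out one occurrence.

\subsection*{a) The tree has a long spine with small side branches}

Call a vertex $v$ \emph{heavy} if $k_v>K$. The heavy vertices form a subtree
containing the root. Call $v$ \emph{wide} if it has a heavy child $u$ with
$k_v-k_u>K$. A vertex with two heavy children is wide.

There are fewer than $K$ wide vertices. To see this, consider the sets $T_v$ for
the leaves $v$ of the heavy subtree, and the sets $T_v\setminus T_u$ for the wide
$v$ with a single heavy child $u$. These sets are disjoint and have more than $K$
elements each, so there are fewer than $n/K\le K$ of them. The vertices with at
least two heavy children are fewer than the leaves of the heavy subtree, and the
claim follows.

Suppose that wide vertices exist. The nearest common ancestor of two of them is
wide, so one of them, $v_\ast$, is an ancestor of all the others. Choose a
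polynomial $q$ of degree at most $K-2$ which vanishes at $k_v$ for the other wide
vertices, but not at $k_{v_\ast}$. Apply Lemma \ref{l3} to the trees with a root
$s$ and one child $s'$, summed over their decorations, with
\[
f=\binom{a_s}{K}\binom{a_{s'}}{K}\,q\big(k(\iota)\big).
\]
Here $|S|+\deg f\le3K<\mu$. Only embeddings with $\iota(s)=v_\ast$ contribute. At
least one does, and all have the same sign. This is a contradiction.

So no vertex is wide, and the heavy vertices form a path $v_0,\dots,v_\ell$
starting at the root. Write $k_i=k_{v_i}$. Then
\[
T=\ch(G_0,\dots,G_{\ell-1},T_{v_\ell}),\qquad|G_i|=k_i-k_{i+1}\le K .
\]
We need two more facts:
\begin{equation}\label{ends}
\ell\ge6K-1,\qquad k_\ell\le2K .
\end{equation}
For the first, apply Lemma \ref{l3} to the one-vertex trees, with
$f=\binom aKq(k(\iota))$. Only $v_0,\dots,v_\ell$ contribute, and a $q$ of degree
$\ell$ singles out one of them. Hence $\mu\le1+K+\ell$.

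For the second, suppose that $k_\ell>2K$. Take a subtree $S$ rooted at $v_\ell$
with $2K+1$ vertices. Each branch at a child of its root has at most $K$ vertices.
An embedding of $S$ sends the root to some $v_i$. If $i<\ell$, at most one such
branch enters $T_{v_{i+1}}$, and the other vertices, at least $K+1$ in number, do
not fit in $G_i$. So all embeddings have depth $\ell$, which contradicts Lemma
\ref{l3} with $f=1$.

\subsection*{b) The spine is periodic}

Regard $G_0G_1\cdots G_{\ell-1}$ as a word whose letters are isomorphism classes
of trees. A \emph{window} is a string of consecutive letters, and its \emph{mass}
is its total number of vertices. Let $M_N$ be the largest mass of a window of
length $N$. Fix a window $\mathbf g$ of length $N$ and mass $\|\mathbf g\|$. Let
$\mathcal I(\mathbf g)$ be the set of positions at which it occurs, and put
$E_j=G_j\cup\dots\cup G_{j+N-1}\cup\{v_{j+N}\}$. We claim that
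\begin{equation}\label{window}
\sum_{j\in\mathcal I(\mathbf g)}\omega(E_j)\binom{k_{j+N}-1}{K}\,q(k_j)=0
\qquad\text{if }\deg q\le\mu-M_N-K-2 .
\end{equation}

Apply Lemma \ref{l3} to $S=\ch(\mathbf g,\bullet)$, summed over the decorations of
the last vertex $\bullet$, with
\[
f=\binom{a_\bullet}{K}\,q\big(k(\iota)\big)
\prod_{i=1}^{M_N-\|\mathbf g\|}\Big(i-\sum_{s\ne\bullet}a_s\Big).
\]
Here $|S|+\deg f=M_N+1+K+\deg q<\mu$. The first factor forces $\iota(\bullet)$ to
be heavy. The spine of $S$ then goes to some $v_j,\dots,v_{j+N}$, and the letters
of $\mathbf g$ go into $G_j,\dots,G_{j+N-1}$. Therefore
$\sum_{s\neq\bullet}a_s=k_j-k_{j+N}-\|\mathbf g\|$ lies between $0$ and
$M_N-\|\mathbf g\|$. The product vanishes unless this number is $0$, in which case
$j\in\mathcal I(\mathbf g)$ and the image is $E_j$. The number of embeddings with
image $E_j$ is the same for all $j\in\mathcal I(\mathbf g)$. This proves
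(\ref{window}).

The coefficients in (\ref{window}) are non-zero and the $k_j$ are distinct. By
interpolation,
\begin{equation}\label{many}
|\mathcal I(\mathbf g)|\ge\mu-M_N-K .
\end{equation}

Choose the least $N$ with $M_N\ge4K$. It exists by (\ref{ends}), and $M_N<5K$. By
(\ref{many}), every window of length $N$ occurs at least $K+1$ times. Two of its
occurrences $j<j'$ thus satisfy $k_j-k_{j'}<n/K\le K$. If the window has mass at
least $K$, these occurrences overlap. The window then has the period $j'-j$, and
one period has mass less than $K$. We call such a period \emph{short}.

Start from a window of length $N$ and mass at least $4K$, with a short period $P$.
Extend it to a maximal interval of positions on which the word has period $P$.
Every window of length $N$ in this interval has mass greater than $3K$, since two
such masses differ by at most the mass of a period.

Suppose that the interval ends at $i-1$, with $i\le\ell-1$. Consider the window of
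length $N$ that ends at $i$. Its first $N-1$ letters have mass greater than $2K$.
So it has a short period $P'$, and moreover $P+P'<N-1$. As in the argument of Fine
and Wilf \cite{FW},
\[
G_i=G_{i-P'}=G_{i-P'-P}=G_{i-P},
\]
which contradicts maximality. The same argument applies at the left end. Hence the
whole word has a short period.

\subsection*{c) The period is one}

From now on $P$ is the least period of the word and $M$ is the mass of one period.
Thus $P\le M<K$ and $M_P=M$. By the minimality of $P$, the window
$G_0\cdots G_{P-1}$ occurs exactly at the positions $0,P,\dots,JP$, for some $J$.
Put $y=n/M$. By (\ref{many}), and since $(J+1)M<n$,
\begin{equation}\label{Jy}
5K<J+1<y .
\end{equation}

Let $c_t=\omega(E_{tP})$, where now $N=P$. Define
\[
\Lambda(F)=\sum_{t=0}^Jc_tF(t),\qquad Q(t)=\binom{n-(t+1)M-1}{K}.
\]
Since $k_{tP}=n-tM$, equation (\ref{window}) says that $\Lambda$ vanishes on the
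multiples of $Q$ of degree at most $\mu-M-2$. This bound is at least $2K+P$. On
the other hand $c_tQ(t)\ne0$ for $0\le t\le J$. So $\Lambda$ does not vanish on
all the multiples of $Q$ of degree at most $K+J$.

For $E=E_j$, a vertex $u\notin E$ which is not heavy has $h_E(u)=k_u$. The product
of these hooks is the same for all $j=tP$. Also $h_E(v_i)=n-k_{i+1}$ for $i<j$,
and $h_E(v_i)=k_i$ for $i>j+P$. Consequently, for $0\le t<J$,
\[
\frac{c_{t+1}}{c_t}=(-1)^P\prod_{i=1}^P\frac{k_i-(t+1)M}{n-k_i+tM}
=\frac{A(t)}{C(t)},
\]
where, with $\gamma_i=(n-k_i)/M$,
\[
A(t)=\prod_{i=1}^P(t+1+\gamma_i-y),\qquad C(t)=\prod_{i=1}^P(t+\gamma_i).
\]
Note that $\gamma_P=1$, so $C(-1)=0$. For a polynomial $q$ put
\[
\tilde q(t)=A(t)q(t)-C(t-1)q(t-1).
\]
The sum $\Lambda(\tilde q)$ telescopes to $c_JA(J)q(J)$. For any $e\ge2K+1$ take
\[
q(t)=Q(t)\,Q(t+1)\,(t-J)\,t^{\,e-2K-1},
\]
which has degree $e$. Then $\Lambda(\tilde q)=0$, and $\tilde q$ is a multiple of
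$Q$. The terms of degree $e+P$ in $\tilde q$ cancel. The coefficient of
$t^{e+P-1}$ is the leading coefficient of $q$ times
\[
\Big(P+\sum_i\gamma_i-Py\Big)-\Big(\sum_i\gamma_i-P\Big)+e=e-P(y-2).
\]

We have found that $\Lambda$ vanishes on a multiple of $Q$ of each exact degree
$e+P-1\ge2K+P$, with the only possible exception of the degree $P(y-1)-1$. It also
vanishes on all multiples of lower degree than $2K+P$. Since it does not vanish on
all multiples of degree at most $K+J$, the number $P(y-1)-1$ must be an integer
not exceeding $K+J$. By (\ref{Jy}) this gives $(P-1)(y-1)<K+1$, with $y>5K$. Hence
$P=1$, and $y$ is an integer.

\subsection*{d) The end of the spine}

We now know that $G_0,\dots,G_{\ell-1}$ are all equal to one tree $G$, with
$|G|=M$ and $n=yM$. Compare $T$ with $T_0=G^{[y]}$, for which $\mu(T_0)=y>5K$ by
(\ref{exact}). The two trees agree apart from their end pieces $S=T_{v_\ell}$ and
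$S_0=G^{[y-\ell]}$, where $G^{[1]}$ means $G$. Both end pieces have $r=k_\ell\le2K$
vertices. The subtrees $E$ which avoid the end piece are common to $T$ and $T_0$.
For them $\omega_T(E)=\theta\,\omega_{T_0}(E)$, where $\theta>0$ is the ratio of
the hook products of the two end pieces.

Apply Lemma \ref{l3} to the embeddings of $S$, in $T$ and in $T_0$, with
\[
f=\prod_{i=1}^{r-1}\big(k(\iota)-r-iM\big).
\]
This is allowed because $2r-1<4K$. Subtract $\theta$ times the second identity
from the first. The embeddings which avoid the end piece cancel. An embedding
which meets the end piece and is rooted outside it has its root at $v_{\ell-i}$,
with $1\le i\le r-1$, and then $f=0$. The remaining embeddings are isomorphisms
onto the end piece, and they all have the same non-zero value of $f$. Therefore
\[
|\mathrm{Aut}\,S|\;\omega_T(S)=\theta\,|\mathrm{Iso}(S,S_0)|\;\omega_{T_0}(S_0).
\]
The left side is non-zero, so $S\cong S_0$ and $T=G^{[y]}$. This proves
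Proposition \ref{rigid}.\hfill$\square$

\section{The Generic Rooted Tree}

Let $T$ be undecorated, with $n\ge3$. There are two trees with three vertices, the
ladder and the cherry (a root with two leaves). The operator $D$ annihilates the
first, and sends the second to twice the two-vertex tree. So $D^{n-2}T\ne0$ if and
only if the cherry occurs in $D^{n-3}T$.

Its coefficient can be read from (\ref{hook}). If $u,u'$ are distinct children of
$v$, then
\[
\omega(\{v,u,u'\})=k_uk_{u'}\,\omega(\{v\}),\qquad
\omega(\{u\})=\frac{k_u}{k_u-n}\,\omega(\{v\}).
\]
Let $e(v)$ be the sum of $k_uk_{u'}$ over the unordered pairs of children of $v$.
We obtain the criterion
\begin{equation}\label{sigma}
\mu(T)\le2\iff
\sigma(T):=\sum_ve(v)\prod_u\frac{k_u}{k_u-n}\ne0 .
\end{equation}
The product runs over the path from the root to $v$, with the root excluded.

Forgetting decorations commutes with $D$. So if $\sigma(T)\ne0$, every decoration
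of $T$ has $\mu\le2$. By Lemmas \ref{l1} and \ref{l2}, parts (c) of both theorems
follow once we show that $\sigma\ne0$ for almost all shapes.

Let $t_n$ be the number of undecorated rooted trees with $n$ vertices. Otter
\cite{Ott} proved that $t_{n-1}/t_n\to\rho=0.338\ldots$ and that
$\sum_nt_n\rho^n=1$. Fix $N$, and consider the trees of the form
$\ch(G_1,\dots,G_N,S)$ with $|S|>n/2$. This decomposition is unique, because the
vertices with $k_v>n/2$ form a path. The proportion of trees with prescribed
$G_1,\dots,G_N$ is, for large $n$,
\[
t_{n-\sum|G_i|}/t_n\longrightarrow\prod_i\rho^{|G_i|}.
\]
These limits add up to $1$. Hence almost all trees have this form, and the $G_i$
are asymptotically independent with law $\rho^{|G|}$.

Call $i$ \emph{free} if $G_i$ consists of a root carrying a single branch with
three vertices. In the limit the number $k$ of free indices is binomial, with
parameters $N$ and $2\rho^4$. Exchanging ladder and cherry at the free indices
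divides the trees into classes of size $2^k$. Such an exchange does not alter
$k_v$ outside the branch concerned or at its root. It therefore changes $\sigma$
only through the term at the root of that branch, where $e(v)$ is $0$ for the
ladder and $1$ for the cherry. Within a class we thus have
\[
\sigma=\sigma_0+\sum_{i\ \mathrm{free}}\xi_ix_i,\qquad\xi_i\in\{0,1\},
\]
with fixed real numbers $x_i\ne0$. By Erd\H os' form of the Littlewood-Offord
lemma \cite{Erd}, at most $\binom{k}{\lfloor k/2\rfloor}$ of the $2^k$ choices
give $\sigma=0$. The upper limit of the proportion of trees with $\sigma=0$ is
then at most the expectation of $2^{-k}\binom{k}{\lfloor k/2\rfloor}$. This tends
to $0$ as $N\to\infty$, which completes the proof of Theorems \ref{t1} and
\ref{t2}.

\section{Conclusions}

We have given a quantitative form to the relation between renormalization and the
Kontsevich product found in \cite{RV}. On a chain of $m$ identical subtrees every
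prime L-graph with more than $n-m$ wedges drops out of the forest formula, and the
term with $n-m$ wedges does not. On every other tree the expansion runs to order
$n-O(\sqrt n)$. In particular, as $n\to\infty$ the limit points of $\kappa(T)/n$
are exactly
\[
0,\quad\tfrac12,\quad\tfrac23,\quad\tfrac34,\quad\dots,\quad1 .
\]
For equal loop numbers the same holds for $p(T)/n$.

This also answers the question on poles raised in \cite{RV}. The simplification
seen for ladders extends to the uniform chains, which may be branched and
decorated in any way. No other large tree saves a fixed fraction of its poles, and
almost every tree saves just one pole, or two when $n$ is even. The large savings
estimated in \cite{Chr} thus require linear combinations of the $\psi^T$.

Three points remain open. First, our lower bounds concern individual trees and
generic local characters. A particular model, or a sum of trees coming from
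overlapping divergences, can have further cancellations. Second, Theorem \ref{t2}
assumes equal loop numbers. The coefficients of $\Psi_T$ are rational functions of
the $\lambda_a$, regular for positive values. The lower bounds of Theorem \ref{t2}
therefore persist for all loop numbers outside an algebraic hypersurface depending
on $T$, but we have not proved them on that hypersurface. Finally, we do not know
whether the error $O(\sqrt n)$ can be reduced.

\end{document}
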